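\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Real Interference Alignment with Imprecise Gains:\\ The Exact Value of Channel Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interference alignment gives the $K$-user Gaussian Interference Channel (GIC) $\frac K2$ Degrees-Of-Freedom (DOF) when the transmitters know the channel gains exactly. This paper determines what remains when they know only $\frac{\beta}{2}\log P$ bits of each gain, where $P$ is the power and $0\le\beta\le1$. If the unknown parts of the gains vary in time with bounded conditional densities, the total DOF is proved to be exactly $1-\beta+\beta\frac K2$ for almost all nominal gains, and the whole DOF region is found. For the uplink of $K$ cells with $M$ users each, the total DOF is exactly $1-\beta+\beta\frac{KM}{M+1}$. The outer bounds hold for arbitrary codes. They rest on a structure theorem: each receiver has a threshold below which interference fills all signal levels, and it can resolve every interfering input separately from $\frac\beta2\log P$ bits above that threshold. A second argument covers errors of any coherence time, including static errors. It gives both formulas up to an additive term $O(\min\{1/\beta,\sqrt K\})$, so the DOF per user of a large GIC tends to $\frac\beta2$ in every case. Finally, linear interpolation in $\beta$ is shown not to be a general law, since it can be strictly exceeded on the $X$ channel.
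\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{hannel} knowledge at the transmitters is a limited resource. A receiver can measure a gain, but a transmitter learns it through a link of finite rate, and so only to a finite number of bits. The worth of any method of interference management depends on what it delivers for a given number of these bits.

The question is most pressing for interference alignment. Following its introduction for the $X$ channel in \cite{MMK}, Cadambe and Jafar \cite{CJ} showed that the time-varying $K$-user Gaussian Interference Channel (GIC) has $\frac K2$ Degrees-Of-Freedom (DOF). Motahari, Oveis-Gharan, Maddah-Ali, and Khandani \cite{MOMK} then removed the need for channel variation. Their real alignment scheme attains the total DOF of almost every static GIC, cellular uplink, and $X$ channel. Its transmit directions are monomials in the gains, which are taken to be known exactly.

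The sensitivity of these results to the gains was noticed early. Etkin and Ordentlich \cite{EO} proved that the DOF drops below $\frac K2$ at rational gains. In the other direction, a precision comparable to the noise level is enough for alignment, see \cite{TB,NM}. Moreover, $\frac K2$ survives if the channel is only known to lie in a finite set of generic states \cite{GJW}; see also \cite{MA}.

For a continuum of states, the main outer bound is due to Davoodi and Jafar \cite{DJ}. Settling a conjecture of Lapidoth, Shamai, and Wigger \cite{LSW}, they proved that a broadcast channel with single antenna receivers has only one DOF under fixed precision. If the errors have magnitude $P^{-\beta/2}$, their bound is $1+(K-1)\beta$, which is tight for the broadcast channel \cite{PC}. Their method of aligned image sets has since produced a family of sum-set inequalities \cite{DJsum}.

For the GIC, these results leave two gaps. First, they place the total DOF only below $\min\{\frac K2,1+(K-1)\beta\}$. This allows the full $\frac K2$ to be reached with fewer than half of the bits used by the known schemes. Second, the method requires fresh randomness in the errors at every channel use; see \cite{DJcoh} on the role of the coherence time. It does not apply to a static channel known to finite precision, although static channels are the reason for real alignment.

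This paper closes the first gap exactly, both for the GIC and for the uplink. It closes the second up to an additive term that is negligible for large networks and, when $\beta>0$, does not grow with the network. We are not aware of an earlier outer bound for static errors that gives less than $\frac12$ DOF per user in the limit of many users, however narrow the range of the errors.

Section~\ref{sec:main} states and discusses the theorems, and Section~\ref{sec:ideas} illustrates them by examples. Section~\ref{sec:threshold} proves the entropy theorem behind the exact outer bounds. Section~\ref{sec:coding} gives the coding scheme. The GIC and the uplink are treated in Section~\ref{sec:gic}, static errors in Section~\ref{sec:static}, and the $X$ channel in Section~\ref{sec:x}. Section~\ref{sec:end} concludes.

\textbf{Notation}: Logarithms are to base two, $\mathbb N=\{0,1,\ldots\}$, and $L=\frac12\log P\geq2$. The symbols $\wedge$ and $\vee$ denote the entrywise minimum and maximum. For a real sequence $v$ of length $n$ and $\tau\in\mathbb N^n$, put
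\[
[v]_\tau=\big(\lfloor v(t)/2^{\tau(t)}\rfloor\big)_{t\le n},\qquad [v]=[v]_0 .
\]
Thus $[v]_\tau$ is the part of $v$ above the levels $\tau$. For a random $\tau$, we write $|\tau|=E\sum_t\tau(t)$. The relation $a\lesssim b$ means $a\le b+Cn\log L$. The constants $C$ and those in $O(\cdot)$ may depend on the network and on the error density bound, but not on $n$, $P$, the precision, or the code.

\section{Main Contributions and Discussions}\label{sec:main}
\subsection{Main Results}
All nodes have one antenna and all quantities are real. Receiver $l$ observes
\begin{equation}\label{eq:model}
y_l(t)=\sum_i g_{li}(t)x_i(t)+z_l(t),\qquad g_{li}(t)=h_{li}\big(1+2^{-B}e_{li}(t)\big).
\end{equation}
The noise is white Gaussian with unit variance, and each input has power at most $P$. The nominal gains $\mathbf h=(h_{li})$ are nonzero and known everywhere. The errors $e_{li}(t)\in[-1,1]$ are independent of the messages and the noise. The receivers know them, while the transmitters know only their law. The integer $B\in[1,L]$ is the number of known bits per gain. The DOF is the rate divided by $L$, in the limit $P\to\infty$ with $B/L\to\beta$. Two error models are considered.
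\begin{itemize}
\item \emph{Varying errors.} The conditional density of $e_{li}(t)$, given all earlier errors and all other errors at time $t$, is bounded by a constant. This is the type of assumption made in \cite{DJ}. It allows arbitrarily strong, but fixed, correlation in time.
\item \emph{Coherence time $T\in\{1,2,\ldots,\infty\}$.} The errors are uniform on $[-1,1]$, constant on blocks of length $T$, and independent across links and blocks. For $T=\infty$ the channel is static.
\end{itemize}
Error probabilities are averaged over the errors. Hence the outer bounds also apply to codes that must work for every realization. The codes constructed below do work for every realization.

\begin{theorem}\label{th:gic}
With varying errors and for almost all $\mathbf h$, the DOF region of the $K$-user GIC, $K\ge2$, consists of the nonnegative vectors satisfying
\begin{equation}\label{eq:region}
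\sum_{i\in S}d_i\le 1-\beta+\beta\frac{|S|}{2}\qquad\text{for every set $S$ of at least two users.}
\end{equation}
In particular, the total DOF is $1-\beta+\beta\frac K2$.
\end{theorem}

\begin{theorem}\label{th:up}
Consider the uplink of $K\ge2$ cells with $M\ge1$ users each, and put $D=\frac{KM}{M+1}$. With varying errors, the sum capacity satisfies
\begin{equation}\label{eq:finite}
C_{\rm sum}\le L+(D-1)B+O(\log L)
\end{equation}
for every $\mathbf h$. For almost all $\mathbf h$, the total DOF is $1-\beta+\beta D$.
\end{theorem}

\begin{theorem}\label{th:static}
For the same network and any coherence time $T\le\infty$,
\[
\limsup_{P\to\infty}\frac{C_{\rm sum}}{L}\le\beta D+\min\big\{12\lceil1/\beta\rceil,\;14\sqrt K\big\}
\]
for every $\mathbf h$, where $1/0=\infty$. A total DOF of $1-\beta+\beta D$ is achievable for almost all $\mathbf h$. In particular, the DOF per user of the GIC tends to $\frac\beta2$ as $K\to\infty$, uniformly in $T$.
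\end{theorem}

\begin{theorem}\label{th:x}
Under either error model and for almost all $\mathbf h$, the $X$ channel with two transmitters and $M\ge4$ receivers has a total DOF of at least
\[
1-\beta+\beta\frac{2M}{M+1}+\min\{\beta,1-\beta\}\frac{M-3}{2M(M+1)} .
\]
\end{theorem}

\subsection{The Value of One Bit}
By Theorem~\ref{th:gic}, one more bit of precision in the gains is worth $\frac K2-1$ bits of sum rate, to first order in $L$. This stays true until the errors reach the noise level. For $K\ge3$, no code attains $\frac K2$ DOF with $\beta<1$. The optimal strategy is to align within the lowest $B$ signal levels and to time-share the remaining ones.

One might expect the formula $1-\beta+\beta D$ in every network whose total DOF under exact knowledge is $D$. Theorem~\ref{th:x} refutes this, because $D=\frac{2M}{M+1}$ for that channel \cite{CJX,MOMK}. The proof of Theorem~\ref{th:up} therefore has to use the structure of the uplink. It does so in Lemma~\ref{lem:equal}.

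\subsection{Varying versus Static Errors}
A static GIC with any finite number of generic states has $\frac12$ DOF per user \cite{GJW}. Theorem~\ref{th:static} with fixed $B$ shows that intervals of states, however short, leave only $O(K^{-1/2})$ DOF per user. The usual first step toward such a bound is to let the transmitters cooperate. Example~\ref{ex:kakeya} shows that a collapse to one DOF for cooperating transmitters and all coherence times would imply the Kakeya conjecture in every dimension. Our proof uses the independence of the transmitters instead.

\subsection{Scope}
The outer bounds involve no Diophantine condition. The words ``almost all'' enter only through the inner bounds. The proof of \eqref{eq:finite} also applies unchanged to nominal gains that follow any known sequence bounded away from zero and infinity. Two quantities are not determined here: the exact DOF for a fixed $K$ when $T>1$, and the exact DOF of the $X$ channel.

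\section{Main Ideas and Basic Examples}\label{sec:ideas}
It is helpful to view an input as a column of $L$ bits. The error terms in \eqref{eq:model} add to the received signal a copy of each column, shifted down by $B$ levels and multiplied by an unknown number. The first two examples are informal and are not used in the proofs.

\begin{example}[Two layers]
Signals confined to the lowest $B$ levels push their error terms below the noise. They can be aligned as if the gains were exact, which yields $DB$ bits. One user can fill the upper $L-B$ levels with a message that all receivers decode and remove. This is the rate splitting known from broadcast channels \cite{YKGY,PC}, with real alignment in place of zero forcing.
\end{example}

\begin{example}[Three users]
Suppose that interference does not fill the low levels at Receiver~1. The unknown multipliers then keep the upper $L-B$ bits of $x_3$ apart from $x_2$. Receiver~1 must have room for its own message, for all of $x_2$, and for these bits. Hence $R_1+R_2+R_3\le L+p_3$, where $p_3$ is the information left in the lowest $B$ bits of $x_3$. Once all upper bits are revealed, the channel has $B$ levels, and any two users share at most $B$ bits. After relabeling, $p_3\le B/2$, which is Theorem~\ref{th:gic} for $K=3$.

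The supposition may fail. A receiver may give up the levels below some threshold $u$ and have its interference aligned between $u$ and $u+B$. The threshold may depend on the receiver, on the time, and on the codewords. Theorem~\ref{th:threshold} shows that this is the only other possibility. Unequal thresholds are the source of the gain in Theorem~\ref{th:x}, and Lemma~\ref{lem:equal} shows that they give no gain in the uplink.
\end{example}

\begin{example}[Cooperation and Kakeya sets]\label{ex:kakeya}
Let one transmitter control both inputs of
\[
y_1=x_1+gx_2+z_1,\qquad y_2=x_2+z_2,
\]
where $g$ is uniform on $[\frac12,\frac32]$ and is redrawn every $T<\infty$ uses. For $T=1$ the total DOF is one \cite{DJ}.

Suppose that a compact set $\mathcal E\subset\mathbb R^{T+1}$ contains a unit segment in every direction, and that its $\delta$-neighborhood has volume $O(\delta^\epsilon)$ for some $\epsilon>0$. Put $\delta=P^{-1/2}$ and consider the directions $(v,1)$ with $v\in\delta\mathbb Z^T\cap[0,1]^T$. Dilate $\mathcal E$ by a constant and translate it. By the pigeonhole principle, for a constant fraction of these $v$ there are bounded vectors $a(v)$ with $(a(v)+gv,g)\in\mathcal E$ for all $g\in[\frac12,\frac32]$.

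In each block, send $x_2=cv/\delta$ and $x_1=ca(v)/\delta+x_0$. Here $c$ is a small constant, $v$ is uniform on the selected directions, and $x_0$ is an independent Gaussian signal of power $P/4$. Receiver~2 obtains $TL-O(1)$ bits about $v$. The interference at Receiver~1 lies in a scaled slice of $\mathcal E$. By the theorems of Fubini and Jensen, its entropy at unit resolution, given $g$, is at most $(T-\epsilon)L+O(1)$. Thus $x_0$ carries $\epsilon L-O(1)$ bits, and the total DOF is at least $1+\epsilon/T$.

Consequently, a collapse to one DOF at coherence time $T$ implies the Kakeya conjecture for the upper Minkowski dimension in $\mathbb R^{T+1}$. Already for $T=2$ this is a deep theorem \cite{WZ}.
\end{example}

\section{Entropy of Imprecise Linear Forms: A Threshold Theorem}\label{sec:threshold}
Two standard facts will be used repeatedly.
\begin{description}
\item[E1] If $E\sum_tv(t)^2\le Cn4^a$ with $a\ge0$, then $H([v])\le na+O(n)$.
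\item[E2] If $\Omega$ determines $\tau$ and $u$, and confines each $v(t)$ to an interval of length $C2^{\tau(t)}$, then $H([v]_u\mid\Omega)\le|\tau|-|\tau\wedge u|+O(n)$.
\end{description}

\begin{theorem}\label{th:threshold}
Let $\xi=(\xi_0,\ldots,\xi_m)$ be real random sequences of length $n$, with finite joint support and $E\sum_t\xi_i(t)^2\le CnP$. Let $e=(e_1,\ldots,e_m)$ be independent of $\xi$, with $|e_i(t)|\le C$. Assume that the conditional density of $e_i(t)$, given the earlier entries of $e$ and the other entries at time $t$, is at most $C$. Put
\[
v(t)=\xi_0(t)+\sum_{i=1}^me_i(t)\xi_i(t).
\]
Then there is a function $u\in\mathbb N^n$ of $\xi$ such that $H(u)\lesssim0$ and
\begin{equation}\label{eq:threshold}
H([v]\mid e)\gtrsim|u|+H\big([\xi_0]_u,\ldots,[\xi_m]_u\mid u\big).
\end{equation}
\end{theorem}

By E2, the reverse inequality holds for every $u$ with $H(u)\lesssim0$. So \eqref{eq:threshold} describes the entropy of $v$ completely: $v$ fills all levels below $u$, and above $u$ it reveals each $\xi_i$ separately.

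The proof starts with the collision count of the aligned image method \cite{DJ}, which is also the idea of Kaufman's proof of the projection theorem \cite{Ka}. In \cite{DJ,DJsum} the count is used to compare the entropies of different linear combinations. Here it is used to extract the threshold.

\begin{IEEEproof}
Take $C\ge1$ and let $\mu$ be the law of $\xi$. For two points $x,x'$ of its support, let $\tau(t)$ be the least element of $\mathbb N$ with $\|x(t)-x'(t)\|_\infty\le2^{\tau(t)}$. If $x$ and $x'$ give the same value of $\lfloor v(t)\rfloor$, then $\Delta=x(t)-x'(t)$ satisfies
\[
\Big|\Delta_0+\sum_{i\geq1}e_i(t)\Delta_i\Big|<1 .
\]
For $\tau(t)\ge2$, this is possible only if $\max_{i\ge1}|\Delta_i|\ge2^{\tau(t)-2}/(mC)$. Apply the density bound to an index attaining the maximum. Given the past, the event has probability at most $C_12^{-\tau(t)}$, where $C_1=8mC^2$. This bound is trivial for $\tau(t)\le1$. Hence $x$ and $x'$ give the same $[v]$ with probability at most $C_1^n2^{-\sum_t\tau(t)}$.

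Let $N_\tau(x)$ be the set of $x'$ with $\|x(t)-x'(t)\|_\infty\le2^{\tau(t)}$ for all $t$. The expected $\mu$-measure of the points colliding with $x$ is at most
\[
C_1^n\sum_{\tau\in\mathbb N^n}2^{-\sum_t\tau(t)}\mu(N_\tau(x))
\le(2C_1L)^n\max_{\tau\in\mathbb N^n}2^{-(1-1/L)\sum_t\tau(t)}\mu(N_\tau(x)),
\]
because $\sum_{a\ge0}2^{-a/L}\le2L$. Let $u(x)$ attain the maximum, and put $u=u(\xi)$. The entropy $H([v]\mid e)$ is the expectation of minus the logarithm of the measure of the points colliding with $\xi$. Jensen's inequality in $e$ gives
\begin{equation}\label{eq:jensen}
H([v]\mid e)\ge\Big(1-\frac1L\Big)|u|-E\log\mu(N_u(\xi))-n\log(2C_1L).
\end{equation}
The left side is $O(nL)$ by E1, so $|u|=O(nL)$. Therefore $|u|/L=O(n)$. Since a variable in $\mathbb N$ with mean $a$ has entropy at most $\log(1+a)+2$, we also obtain $H(u)\lesssim0$.

For fixed $\tau$, the values of $([x_0]_\tau,\ldots,[x_m]_\tau)$ partition the space into boxes. Assign to each box the average $\mu$-measure of the $3^{(m+1)n}$ boxes equal or adjacent to it. This is a probability distribution $\nu_\tau$ on the boxes, and
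\[
\mu(N_\tau(x))\le3^{(m+1)n}\,\nu_\tau(\text{box of }x).
\]
Gibbs' inequality, applied conditionally on $u$, yields
\[
-E\log\mu(N_u(\xi))\ge H\big([\xi_0]_u,\ldots,[\xi_m]_u\mid u\big)-(m+1)n\log3 .
\]
Substitution in \eqref{eq:jensen} completes the proof.
\end{IEEEproof}

\section{Coding Scheme and Performance Analysis}\label{sec:coding}
The inner bounds use the constellations of \cite{MOMK} as a building block. Their construction and minimum distance analysis give the following statement.

\begin{theorem}[\cite{MOMK}]\label{th:real}
Consider the GIC, the uplink, or the $K\times M$ $X$ channel, and let $d_0$ be $\frac12$, $\frac1{M+1}$, or $\frac1{K+M-1}$, respectively. For almost all $\mathbf h$ and every $\epsilon>0$, there is $\epsilon'>0$ with the following property for all large $Q$. Each message can be given a symbol alphabet of size at least $Q^{d_0-\epsilon}$, and each transmitter a map from its symbols to an input $x_i\in[-Q,Q]$, so that for every $l$:
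\begin{enumerate}
\item distinct values of $\sum_ih_{li}x_i$ are at least $Q^{\epsilon'}$ apart;
\item this value determines the symbols intended for Receiver $l$.
\end{enumerate}
\end{theorem}

\textbf{Encoding scheme}: An input is a sum of at most four layers, placed on nonoverlapping intervals $[a,b]\subset[0,1]$. A layer on $[a,b]$ has amplitude at most $\frac142^{bL}$, so the power constraint holds. Layers with $a=b$ are omitted.

A \emph{common layer} is sent by one transmitter. It uses equally spaced points at distance $2^{(a+\epsilon)L}$ and carries $b-a-\epsilon$ DOF. An \emph{aligned layer} requires $b-a\le\beta$. It uses Theorem~\ref{th:real} with $Q=\frac142^{(b-a)L}$, scaled by $2^{aL}$, and carries $(b-a)(d_0-\epsilon)$ DOF per message.

\textbf{Decoding scheme}: A receiver works from the top layer down. Assume that $|z_l(t)|\le L$, and that the remainder left by the layers above $[a,b]$ has magnitude at most $2^{(a+o(1))L}$. The lower layers obey the same bound. So do the error terms of an aligned layer on $[a,b]$, which are at most $2^{(b-\beta+o(1))L}$. The minimum distance exceeds this bound by a positive power of $P$, so the nearest point decision is correct.

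A layer whose symbols are all known is subtracted exactly, since the receiver knows its gains. For an aligned layer, only the nominal received point is subtracted. This leaves a remainder of at most $2^{(b-\beta+o(1))L}$.

\textbf{Performance analysis}: Symbol errors can occur only when $|z_l(t)|>L$. These events are independent in time, and their probability $p$ tends to zero as $P\to\infty$. Protect each symbol stream by a code of relative distance $3p$. By the Gilbert--Varshamov bound, an alphabet of size $A$ then supports the rate $(1-3p)\log A-1$. No DOF is lost, and the error probability vanishes with the block length, uniformly in $e$.

A common layer on $[\beta,1]$ and an aligned layer on $[0,\beta]$ achieve $1-\beta+\beta D$ as $\epsilon\to0$. This proves the inner bounds of Theorems~\ref{th:up} and~\ref{th:static}.

\section{$K$-user Gaussian Interference Channel and Cellular Uplink}\label{sec:gic}
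\subsection{System Model}
There are $K$ cells. Cell $l$ has a set $\U_l$ of $M$ users and one receiver, which observes \eqref{eq:model} with the sum over all $KM$ users. The GIC is the case $M=1$. Each receiver has $N=(K-1)M$ interferers.

User $i$ maps a uniform message $W_i$ of entropy $nR_i$ to a codeword $x_i$ with $\sum_tx_i(t)^2\le nP$. The messages are independent, and Receiver $l$ must decode $\mathbf W_l=(W_i)_{i\in\U_l}$. Write $R=\sum_iR_i$, and let $Y_l=\sum_ig_{li}x_i$ be the noiseless output.

Fix $P$ and a long code with small error probability. The difference $y_l-[Y_l]$ is the noise plus a term in $[0,1)^n$, so $I(\mathbf W_l;y_l\mid[Y_l],e)\le n/2$. Fano's inequality gives
\begin{equation}\label{eq:fano}
H(\mathbf W_l\mid[Y_l],e)\lesssim0 .
\end{equation}
This holds under both error models. In the rest of this section the errors are varying.

\subsection{What a Receiver Can Resolve}
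The interference at Receiver $l$ is
\[
v_l=S_l+\sum_{i\notin\U_l}(h_{li}e_{li})\,2^{-B}x_i,\qquad S_l=\sum_{i\notin\U_l}h_{li}x_i .
\]
Apply Theorem~\ref{th:threshold} with $\xi_0=S_l$ and $\xi_i=2^{-B}x_i$, and call the resulting threshold $u_l$. Put
\[
\Theta=(u_1,\ldots,u_K),\qquad V_l=\Big(\mathbf W_l,\ [S_l]_{u_l},\ \big([x_i]_{u_l+B}\big)_{i\notin\U_l}\Big).
\]
The variable $\Theta$ is a function of the messages, and $H(\Theta)\lesssim0$.

\begin{lemma}\label{lem:resolve}
For each $l$, we have $H(V_l\mid\Theta)+|u_l|\lesssim nL$ and $H(V_l\mid[Y_l]_{u_l},e,\Theta)\lesssim0$.
\end{lemma}
\begin{IEEEproof}
Given $(\mathbf W_l,e)$, the sequence $[Y_l]$ determines $[v_l]$ up to $O(n)$ bits. Also, $v_l$ is independent of $\mathbf W_l$ given $e$. By \eqref{eq:fano} and \eqref{eq:threshold},
\[
H([Y_l]\mid e)\gtrsim H(\mathbf W_l)+H([v_l]\mid e)\gtrsim|u_l|+H(V_l\mid\Theta).
\]
The first claim follows from E1. The digits of $[Y_l]$ below $u_l$ carry at most $|u_l|$ bits, and $H(\Theta)\lesssim0$. Hence the same inequality gives
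\[
H([Y_l]_{u_l}\mid e,\Theta)\gtrsim H(V_l\mid\Theta)=H(V_l\mid e,\Theta).
\]
On the other hand, $(V_l,e,\Theta)$ determines $Y_l(t)$ to within $C2^{u_l(t)}$. So $H([Y_l]_{u_l}\mid V_l,e,\Theta)\lesssim0$ by E2. Expanding $H(V_l,[Y_l]_{u_l}\mid e,\Theta)$ in both orders proves the second claim.
\end{IEEEproof}

Call $\tau\in\mathbb N^n$ a \emph{cut} if it is a function of $\Theta$. The information of User $i$ below the cut is
\[
r_i(\tau)=H(W_i\mid[x_i]_\tau,\Theta).
\]
It is nondecreasing in $\tau$. For any cuts $\tau$ and $\sigma$,
\begin{equation}\label{eq:diff}
H([x_i]_\sigma\mid[x_i]_\tau,\Theta)=r_i(\tau)-r_i(\tau\wedge\sigma).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $j\notin\U_l$. For a cut $\tau$, put $\tau'=\tau\wedge(u_l+B)$ and $\tau''=\tau\wedge u_l$. Then
\begin{equation}\label{eq:cut}
\sum_{i\in\U_l}r_i(\tau)+\sum_{i\notin\U_l\cup\{j\}}\big(r_i(\tau)-r_i(\tau')\big)+r_j(\tau)-r_j(\tau'')\lesssim|\tau|-|\tau''| .
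\end{equation}
Moreover,
\begin{equation}\label{eq:top}
n(R-L)\lesssim\sum_{i\notin\U_l\cup\{j\}}r_i(u_l+B)+r_j(u_l)-|u_l| .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\Omega$ consist of $\Theta$ and all the $[x_i]_\tau$. The errors are independent of $(V_l,\Omega)$. Lemma~\ref{lem:resolve} and E2 therefore give
\[
H(V_l\mid\Omega)\lesssim H([Y_l]_{u_l}\mid\Omega,e)\lesssim|\tau|-|\tau''| .
\]
For a lower bound, discard the component $[x_j]_{u_l+B}$ of $V_l$ and apply the chain rule with $[S_l]_{u_l}$ last. Let $W_{-i}$ denote all messages except $W_i$. Since conditioning reduces entropy,
\[
H(V_l\mid\Omega)\ge\sum_{i\in\U_l}H(W_i\mid\Omega,W_{-i})
+\sum_{i\notin\U_l\cup\{j\}}H([x_i]_{u_l+B}\mid\Omega,W_{-i})
+H([S_l]_{u_l}\mid\Omega,W_{-j}).
\]
Given $W_{-j}$ and $\Theta$, the sequence $[S_l]_{u_l}$ determines $[x_j]_{u_l}$ up to $O(n)$ bits, because $h_{lj}\ne0$. We may thus replace it by $[x_j]_{u_l}$ in the last term.

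Every term is now the entropy of a function of $(W_i,\Theta)$ given $([x_i]_\tau,\Theta,W_{-i})$, for some $i$. Dropping $W_{-i}$ from the condition changes it by at most $I(W_i;W_{-i}\mid\Theta)\le H(\Theta)\lesssim0$. Then \eqref{eq:diff} gives \eqref{eq:cut}.

For \eqref{eq:top}, use the same lower bound with $\Omega=\Theta$. Note that $H(W_i\mid\Theta)\gtrsim nR_i$ and $H([x_i]_\sigma\mid\Theta)\gtrsim nR_i-r_i(\sigma)$. Combine the result with the first claim of Lemma~\ref{lem:resolve}.
\end{IEEEproof}

\subsection{Removing One Cell at a Time}
For a nonempty set $A$ of cells, define
\[
\Gamma_A(\tau)=\sum_{l\in A}\sum_{i\in\U_l}r_i(\tau)-|\tau| .
\]
This is the amount by which the information of these cells below $\tau$ exceeds the number of levels there. Also put
\[
w_l=\frac1N\sum_{j\notin\U_l}\big(r_j(u_l+B)-r_j(u_l)\big).
\]
We write $A-l$ for $A\setminus\{l\}$ and $\mathcal K$ for the set of all cells. Lemma~\ref{lem:cut} has three consequences.

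\emph{The first cell.} Averaging \eqref{eq:top} over $j$ gives a bound that can be written in two ways:
\begin{equation}\label{eq:first}
n(R-L)\lesssim nB+\Gamma_{\mathcal K-l}(u_l+B)-w_l=\Gamma_{\mathcal K-l}(u_l)+(N-1)w_l .
\end{equation}

\emph{An intermediate cell.} Let $A$ have $k$ elements, $2\le k\le K-1$, and let $l\in A$. Take $j$ in a cell of $A-l$. In \eqref{eq:cut}, drop the nonnegative terms of the users outside the cells of $A$, and average over the $(k-1)M$ choices of $j$. This gives
\begin{equation}\label{eq:step}
\Gamma_A(\tau)\lesssim q_k\big(|\tau'|-|\tau''|+\Gamma_{A-l}(\tau')\big)+(1-q_k)\Gamma_{A-l}(\tau''),
\qquad q_k=1-\frac1{(k-1)M}.
\end{equation}

\emph{The last cell.} We have
\begin{equation}\label{eq:last}
\Gamma_{\{l\}}(\tau)\lesssim0,\qquad\text{and}\qquad\Gamma_{\{l\}}(\tau)\lesssim-w_l\quad\text{if $\tau\ge B$ everywhere}.
\end{equation}
The first bound is immediate from \eqref{eq:cut}. For the second, apply \eqref{eq:cut} to the cut $\tau\vee(u_l+B)$ and average over $j$. By monotonicity, the left side is at least $\sum_{i\in\U_l}r_i(\tau)+w_l$. The right side equals $|(\tau-u_l)\vee B|$, which is at most $|\tau|$.

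Put $s_1=1$ and $s_k=q_2\cdots q_k$ for $k\le K-1$. The two forms of \eqref{eq:first} will be combined with the weights $q_K$ and $1-q_K$, where
\begin{equation}\label{eq:qK}
q_K=\frac{N-1}{N+s_{K-1}},\qquad\text{so that}\qquad q_K(1+s_{K-1})=(1-q_K)(N-1).
\end{equation}

The costs $|\tau'|-|\tau''|$ are sums over time, so they can be collected one channel use at a time. For \emph{numbers} $u_1,\ldots,u_K\in\mathbb N$ and $\tau\in\mathbb N\cup\{\infty\}$, let $\Phi_A(\tau)=0$ if $A$ has one element. If $A$ has $k\ge2$ elements, let
\begin{equation}\label{eq:phi}
\Phi_A(\tau)=\frac1k\sum_{l\in A}\Big\{q_k\big(\tau_l'-\tau_l''+\Phi_{A-l}(\tau_l')\big)+(1-q_k)\Phi_{A-l}(\tau_l'')\Big\},
\end{equation}
where $\tau_l'=\tau\wedge(u_l+B)$ and $\tau_l''=\tau\wedge u_l$. Write $\Phi_A^t$ for this function evaluated with the thresholds $u_1(t),\ldots,u_K(t)$.

Average \eqref{eq:step} over $l\in A$ and induct on $k$, starting from \eqref{eq:last}. For $k\le K-1$, we obtain
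\[
\Gamma_A(\tau)\lesssim E\sum_t\Phi_A^t(\tau(t)).
\]
If $\tau\ge B$ everywhere, then also $\tau'\ge B$, and the same induction gives
\[
\Gamma_A(\tau)\lesssim E\sum_t\Phi_A^t(\tau(t))-\frac{s_k}{k}\sum_{l\in A}w_l .
\]
Use the latter bound for $\Gamma_{\mathcal K-l}(u_l+B)$ and the former for $\Gamma_{\mathcal K-l}(u_l)$. Combine the two forms of \eqref{eq:first} and average over $l$. By \eqref{eq:qK}, the terms $w_l$ cancel, and
\begin{equation}\label{eq:reduced}
n(R-L)\lesssim E\sum_t\Phi_{\mathcal K}^t(\infty).
\end{equation}
The code now enters only through its thresholds.

\subsection{Equal Thresholds Are Extremal}
\begin{lemma}\label{lem:equal}
For all $u_1,\ldots,u_K\in\mathbb N$, we have $\Phi_{\mathcal K}(\infty)\le(D-1)B$.
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: reduction to $B=1$.} We may replace $\infty$ by any integer at least $B+\max_lu_l$. For $c=0,\ldots,B-1$, let $\pi_c(y)=\lfloor(y+c)/B\rfloor$. These maps commute with minima. They satisfy $\pi_c(y+B)=\pi_c(y)+1$ and $\sum_c\pi_c(y)=y$. By induction in \eqref{eq:phi}, $\Phi_A(\tau)$ is the sum over $c$ of the corresponding quantities with $B=1$, thresholds $\pi_c(u_l)$, and argument $\pi_c(\tau)$. So assume $B=1$.

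\emph{Step 2: the comparison function.} Define $f_k$ on $\{0,\ldots,k\}$ by $f_1=0$ and
\begin{equation}\label{eq:f}
f_k(a)=\frac ak\,q_k\big(1+f_{k-1}(a-1)\big)+\frac{k-a}k\,f_{k-1}(a),
\end{equation}
where terms with a zero coefficient are omitted. In particular, $f_k(0)=0$. The numbers $\varphi_k=f_k(k)$ satisfy $\varphi_k=q_k(1+\varphi_{k-1})$. Induction and \eqref{eq:qK} give
\[
\varphi_k=\frac{(k-1)M-1+s_k}{M+1}\quad(k\le K-1),\qquad\varphi_K=\frac{N-1}{M+1}=D-1 .
\]
We need two properties of the weights:
\begin{equation}\label{eq:props}
q_k\ge\frac{k-2}{k-1}\quad(2\le k\le K),\qquad\quad\varphi_k-\varphi_{k-1}\ge\frac12\quad(3\le k\le K-1).
\end{equation}
The first is clear for $k<K$. For $k=K$ it reads $N-1\ge(K-2)(1+s_{K-1})$. This is trivial if $K=2$, and it holds if $M\ge2$ because $s_{K-1}\le1$. If $M=1$ and $K\geq3$, it holds because $s_k=0$ for $k\ge2$. For the second property, note that
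\[
\varphi_k-\varphi_{k-1}=\frac{M-s_{k-1}(1-q_k)}{M+1}.
\]
This equals $\frac12$ if $M=1$, and is at least $(M-\frac14)/(M+1)>\frac12$ if $M\ge2$.

\emph{Step 3: the increments of $f_k$ are comparable.} Put $\delta_k(a)=f_k(a)-f_k(a-1)$. Let $\delta_k^-$ and $\delta_k^+$ be the least and the greatest of these increments. We claim that
\begin{equation}\label{eq:slopes}
0\le\delta_k^-\le\delta_k^+\le(k-1)\delta_k^-\qquad(1\le k\le K-1).
\end{equation}
This is clear for $k=1$, and for $k=2$ because $f_2$ is linear. For $k\ge3$, subtraction in \eqref{eq:f} gives
\[
k\delta_k(a)=\big\{q_k-(1-q_k)f_{k-1}(a-1)\big\}+(a-1)q_k\delta_{k-1}(a-1)+(k-a)\delta_{k-1}(a).
\]
By induction, $0\le f_{k-1}\le\varphi_{k-1}$. So the term in braces lies between $\varphi_k-\varphi_{k-1}\ge\frac12$ and $1$. By \eqref{eq:props}, the coefficients of the two increments have a sum between $k-2$ and $k-1$. Therefore
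\[
k\delta_k^-\ge\tfrac12+(k-2)\delta_{k-1}^-,\qquad k\delta_k^+\le1+(k-1)(k-2)\delta_{k-1}^- .
\]
Since $k-1\ge2$, this proves \eqref{eq:slopes}.

\emph{Step 4: comparison.} Call a cell $l$ \emph{active} if $u_l<\tau$. We prove by induction on $k$ that $\Phi_A(\tau)\le f_k(a)$ whenever $A$ has $k$ cells, of which $a$ are active. The case $k=1$ is trivial.

An inactive cell has $\tau_l'=\tau_l''=\tau$. It contributes at most $f_{k-1}(a)$ to the sum in \eqref{eq:phi}.

An active cell has $\tau_l'=u_l+1$ and $\tau_l''=u_l$. Let $b_l$ and $c_l$ count the active cells of $A$ whose thresholds are strictly below and strictly above $u_l$, respectively. The contribution of $l$ is at most
\[
q_k\big(1+f_{k-1}(a-1-c_l)\big)+(1-q_k)f_{k-1}(b_l)
\le q_k\big(1+f_{k-1}(a-1)\big)-q_k\delta_{k-1}^-c_l+(1-q_k)\delta_{k-1}^+b_l .
\]
Over the active cells, $\sum_lb_l=\sum_lc_l$, since both sums count the pairs with unequal thresholds. By \eqref{eq:slopes} and \eqref{eq:props},
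\[
(1-q_k)\delta_{k-1}^+\le(1-q_k)(k-2)\delta_{k-1}^-\le q_k\delta_{k-1}^- .
\]
Hence the terms containing $b_l$ and $c_l$ have a nonpositive sum. The remaining terms add up to $kf_k(a)$, which completes the induction. Taking $a=k=K$ gives $\Phi_{\mathcal K}(\infty)\le\varphi_K=D-1$.
\end{IEEEproof}

\subsection{The Total DOF Is $1-\beta+\beta\frac{KM}{M+1}$}
By \eqref{eq:reduced} and Lemma~\ref{lem:equal}, $n(R-L)\lesssim n(D-1)B$. This is \eqref{eq:finite}. Together with Section~\ref{sec:coding}, it proves Theorem~\ref{th:up}.

\subsection{The DOF Region of the $K$-user GIC}
Reveal to all receivers the messages of the users outside $S$. What remains is an $|S|$-user GIC with varying errors. Thus \eqref{eq:finite} with $M=1$ gives \eqref{eq:region}.

For achievability, let $\mathbf 1$ be the all-ones vector and $\mathbf 1_i$ the $i$th unit vector. The interval $[\beta,1]$ can carry a common layer of any user. The interval $[0,\beta]$ can carry an aligned layer or a common layer of any user. By time sharing, we achieve every nonnegative vector dominated by
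\[
\mathbf c+a\mathbf 1+(\beta-2a)\mathbf 1_i,\qquad\mathbf c\ge0,\quad\textstyle\sum_jc_j\le1-\beta,\quad0\le a\le\frac\beta2 .
\]
Let $\mathbf d$ satisfy \eqref{eq:region}, and order the users so that $d_1\ge d_2\ge\cdots$. If $d_2>\frac\beta2$, take $a=\frac\beta2$ and $c_j=\max\{d_j-\frac\beta2,0\}$. The constraint on $\mathbf c$ is then \eqref{eq:region} for $S=\{j:d_j>\frac\beta2\}$. Otherwise, take $a=d_2$, $i=1$, and $\mathbf c=(1-\beta)\mathbf 1_1$. The first entry of the resulting vector is $1-d_2\ge d_1$, and the others equal $d_2$. This proves Theorem~\ref{th:gic}.

\section{Static Channels and Arbitrary Coherence Time}\label{sec:static}
\subsection{System Model}
The network is that of Section~\ref{sec:gic}, but the errors now have coherence time $T$. Theorem~\ref{th:threshold} is no longer available. Instead we use the fact that a code must tolerate small changes of the gains. Put $\rho=2^{-B}/L$.

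\begin{lemma}\label{lem:perturb}
Fix a receiver $l$ and a set $J$ of users. For $i\in J$, let $\Delta_i$ be constant on each block, with $|\Delta_i(t)|\le C\rho$. Assume that its value on a block is a function of the errors in that block other than $(e_{lj})_{j\in J}$. Then
\[
H\Big(\mathbf W_l\ \Big|\ \Big[Y_l+\sum_{i\in J}\Delta_ix_i\Big],e\Big)\lesssim0 .
\]
\end{lemma}
\begin{IEEEproof}
The perturbed signal is the output $Y_l(e')$ for an array $e'$ obtained from $e$ by shifting $e_{li}$, $i\in J$, by $O(1/L)$. Given the other errors, the shifts are constants. On each block, the law of $e'$ is therefore within total variation distance $O(1/L)$ of the law of $e$.

Couple the two laws independently on each block, and independently of the messages. This gives an array $\tilde e$ with the law of $e$ that differs from $e'$ on any given block with probability $O(1/L)$. The entropy in the statement is at most
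\[
H\big(\mathbf W_l\mid[Y_l(\tilde e)],\tilde e\big)+H\big([Y_l(\tilde e)]\mid[Y_l(e')],e,\tilde e\big).
\]
The first term is $\lesssim0$ by \eqref{eq:fano}. In the second, only the times with $\tilde e(t)\ne e'(t)$ contribute. Each contributes at most $\frac12\log(1+\sum_iEx_i(t)^2)+O(1)$ bits. By the power constraint and concavity, the total is $O(1/L)\cdot O(nL)=O(n)$.
\end{IEEEproof}

\subsection{A Ladder of Independent Signals}
Let $m\ge1$ and $2m+2\le K$. Choose distinct cells $l_0,l_0',\ldots,l_m,l_m'$ uniformly at random. For each $a=0,\ldots,m$, choose a uniform user $j_a$ of Cell $l_a'$. Define
\[
G_a=\sum_{i\in\U_{l_a}\cup\{j_a\}}g_{l_ai}x_i,\qquad\Lambda=\sum_{a=1}^m\rho^aG_a,\qquad O=[G_0+\Lambda].
\]
Thus $G_a$ is what Receiver $l_a$ would observe with a single interferer. Let $J$ be the set of users appearing in $\Lambda$, and $W_J$ their messages. Entropies are computed for a fixed choice of cells and users, and $\mathbb E$ denotes the average over this choice. Put
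\[
F_m=\mathbb E\,H(O\mid e),\qquad F_0=\mathbb E\,H([G_0]\mid e).
\]

The plan is to insert $\Lambda$ at two receivers through the channel errors. Their original interference contains many users, so it says little about $\Lambda$. On the other hand, $G_0+\Lambda$ is nearly a rescaled copy of $\Lambda$ in distribution, so it has little room for $G_0$.

\begin{lemma}\label{lem:ladder}
For $m\geq1$ with $2m+2\le K$,
\begin{equation}\label{eq:ladder}
\frac{nR}D\lesssim nB+F_m-F_{m-1}+\frac{4m}{K-2}\,nL .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $l=l_0$, $l'=l_0'$, and $j=j_0$. Let $S=Y_l-G_0$. Lemma~\ref{lem:perturb} applies to the signal $Y_l+\Lambda=S+G_0+\Lambda$. With E2, it gives $H(\mathbf W_l\mid O,[S],e)\lesssim0$.

Given $e$, the variable $O$ is a function of $(\mathbf W_l,W_j,W_J)$, and $(\mathbf W_l,W_j)$ is independent of $(W_J,S)$. Hence
\begin{equation}\label{eq:leak1}
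H(\mathbf W_l\mid O,e)\lesssim I(\mathbf W_l;[S]\mid O,e)\le I(\mathbf W_l,W_j,W_J;[S]\mid e)=I(W_J;[S]\mid e).
\end{equation}

Next, let $S'=Y_{l'}-g_{l'j}x_j$ and $O'=[g_{lj}x_j+\Lambda]$. The ratio $g_{l'j}/g_{lj}$ is bounded, because $B\ge1$. So Lemma~\ref{lem:perturb} applies at Receiver $l'$ to
\[
Y_{l'}+\frac{g_{l'j}}{g_{lj}}\Lambda=S'+\frac{g_{l'j}}{g_{lj}}\big(g_{lj}x_j+\Lambda\big).
\]
The same argument gives $H(W_j\mid O',e)\lesssim I(W_J;[S']\mid e)$. Since $(O,\mathbf W_l,e)$ determines $O'$ up to $O(n)$ bits,
\begin{equation}\label{eq:leak2}
H(W_j\mid O,\mathbf W_l,e)\lesssim I(W_J;[S']\mid e).
\end{equation}

Fix $l$, $l'$, and $j$, which fixes $S$ and $S'$. The users of $J$ lie in a uniformly random set $A$ of $2m$ of the other $K-2$ cells. Let $\mathbf W$ denote the messages of these $K-2$ cells, and put $p=2m/(K-2)$. By independence, the average of $H(\mathbf W_A)$ is $pH(\mathbf W)$. By Shearer's inequality \cite{CGFS}, the average of $H(\mathbf W_A\mid[S],e)$ is at least $pH(\mathbf W\mid[S],e)$. Thus the average of $I(W_J;[S]\mid e)$ is at most $pH([S]\mid e)\lesssim pnL$. The same holds for $S'$.

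Now $\mathbb E\,H(\mathbf W_l,W_j)=nR(\frac1K+\frac1{KM})=nR/D$. By \eqref{eq:leak1} and \eqref{eq:leak2},
\[
\frac{nR}D\lesssim\mathbb E\,I(\mathbf W_l,W_j;O\mid e)+2pnL\lesssim F_m-\mathbb E\,H([\Lambda]\mid e)+2pnL .
\]
The last step holds because $(O,\mathbf W_l,W_j,e)$ determines $[\Lambda]$ up to $O(n)$ bits, and $\Lambda$ is independent of $(\mathbf W_l,W_j)$ given $e$.

Finally, $\Lambda/\rho=\sum_{a=0}^{m-1}\rho^aG_{a+1}$. By the symmetry of the random choice, $\mathbb E\,H([\Lambda/\rho]\mid e)=F_{m-1}$. The sequence $[\Lambda]$ determines $[\Lambda/\rho]$ up to $n\log(1/\rho)+O(n)$ bits, and $\log(1/\rho)=B+\log L$. Therefore $\mathbb E\,H([\Lambda]\mid e)\gtrsim F_{m-1}-nB$, which proves \eqref{eq:ladder}.
\end{IEEEproof}

\subsection{The Total DOF Is $\beta\frac{KM}{M+1}+O(\min\{1/\beta,\sqrt K\})$}
Let $d$ be the upper limit in Theorem~\ref{th:static}. Each receiver has one antenna, so $d\le K$. Also, $4mD/(K-2)\le12m$ whenever Lemma~\ref{lem:ladder} applies.

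First suppose that $\beta>0$, and take $m=\lceil1/\beta\rceil$. If $2m+2>K$, then $d\le K\le12m$. Otherwise, E1 and E2 give
\[
F_m-F_{m-1}\lesssim\mathbb E\,H([\rho^mG_m]\mid e)\lesssim n\max\{L-mB,0\}.
\]
This is $n\cdot o(L)$, because $m\beta\ge1$. By \eqref{eq:ladder}, $d\le\beta D+12\lceil1/\beta\rceil$.

For arbitrary $\beta$, take $m_0=\lceil\sqrt K/2\rceil$. If $2m_0+2>K$, then $K\le6$ and $d\le14\sqrt K$. Otherwise $K\ge4$. Since $F_0\ge0$ and $F_{m_0}\lesssim nL$, some $m\le m_0$ satisfies $F_m-F_{m-1}\lesssim nL/m_0$. By \eqref{eq:ladder},
\[
d\le\beta D+\frac K{m_0}+12m_0\le\beta D+8\sqrt K+12\le\beta D+14\sqrt K .
\]
Together with Section~\ref{sec:coding}, this proves Theorem~\ref{th:static}.

\section{$2\times M$ $X$ Channel}\label{sec:x}
\subsection{System Model}
There are two transmitters and $M$ receivers, related by \eqref{eq:model}. Each transmitter has an independent message for each receiver. With exact channel knowledge, the total DOF is $D_M=\frac{2M}{M+1}$ \cite{CJX,MOMK}.

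\subsection{More Than $1-\beta+\beta D_M$ Is Achievable}
Put $\theta=\min\{\beta,1-\beta\}$. The scheme uses groups of $M$ time slots. In Slot $l$, Receiver $l$ raises its threshold to $\theta L$, while the other receivers keep the threshold zero. The slot has four layers.
\begin{enumerate}
\item On $[\beta+\theta,1]$ there is a common layer.
\item On $[\beta,\beta+\theta]$, the two transmitters send
\[
\lambda(h_{l2}a_l+c)\qquad\text{and}\qquad\lambda h_{l1}b_l ,
\]
respectively. The integer symbols $a_l$ and $b_l$ are intended for some receiver other than $l$. The integer symbol $c$ is intended for Receiver~1 and is repeated in all $M$ slots.
\item On $[\theta,\beta]$ there is an aligned layer for all $M$ receivers.
\item On $[0,\theta]$ there is an aligned layer for the $M-1$ receivers other than $l$.
\end{enumerate}
In the second layer, put $Q=2^{\theta L}$. The symbols have magnitude at most $Q^{1/2-\epsilon}$, and $\lambda$ is a small constant times $2^{\beta L}Q^{1/2+\epsilon}$. Each symbol carries $\theta(\frac12-\epsilon)$ DOF.

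Khintchine's theorem states that for almost every $\alpha$ there is $\kappa>0$ with $|p+\alpha q|\ge\kappa|q|^{-1-\epsilon}$ for all integers $p$ and $q\ne0$. Consider $\lambda$ times a combination of two integers of size $O(Q^{1/2-\epsilon})$, with coefficients whose ratio is such an $\alpha$. Its minimum distance is at least a constant times $2^{\beta L}Q^\epsilon$. Since $\theta\le\beta$, the decoding rule of Section~\ref{sec:coding} recovers both integers. For almost all $\mathbf h$, this applies to the two combinations below.

Receiver $l$ first removes the common layer in every slot. In its own slot, the nominal signal of the second layer is
\[
\lambda h_{l1}\big(h_{l2}(a_l+b_l)+c\big).
\]
It decodes $c$ and $a_l+b_l$ and subtracts this signal. The remainder is at most $2^{(\theta+o(1))L}$, so it can decode the third layer. It does not need the fourth.

In a slot $k\ne l$, the receiver subtracts the contribution of $c$ exactly. The nominal signal of the second layer becomes
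\[
\lambda(h_{l1}h_{k2}a_k+h_{l2}h_{k1}b_k).
\]
It decodes both $a_k$ and $b_k$, and so removes this layer exactly, including its error terms. It then decodes the third layer, which leaves a remainder of $2^{o(L)}$, and finally the fourth.

Apply the outer codes of Section~\ref{sec:coding} to groups of $M$ slots and let $\epsilon\to0$. The second layer delivers $2M+1$ symbols per group. The total DOF achieved is
\[
(1-\beta-\theta)+\theta\Big(1+\frac1{2M}\Big)+(\beta-\theta)D_M+\theta D_{M-1}.
\]
Since $D_M-D_{M-1}=\frac2{M(M+1)}$, this equals $1-\beta+\beta D_M+\theta\frac{M-3}{2M(M+1)}$. Theorem~\ref{th:x} follows.

\section{Conclusion}\label{sec:end}
We have determined how the gain of interference alignment depends on the precision of the channel knowledge. With varying errors, the $K$-user GIC and the cellular uplink keep exactly the fraction $\beta$ of their gain over time sharing. Real alignment restricted to the levels that the known bits can support, together with one common layer, is DOF optimal. With static errors, the same formulas hold up to an additive term that is negligible in large networks. On the $X$ channel, giving different thresholds to different receivers does strictly better than linear interpolation. The exact tradeoff for that channel, and the exact additive term for static errors, remain open.

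\end{document}
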